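\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of a generalized Picone inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of the generalized Picone inequality of Bobkov and Tanaka, including its equality case and the optimality of its assumptions. The difference of the two sides is affine in the cosine of the angle between the gradients, and its sign for parallel gradients can be read off from a single first derivative. The argument treats all exponents at once, and Il'yasov's inequality, which the original proof quotes, comes out as a special case. Independently, we describe the set of admissible exponents and confirm a numerical observation about its shape.
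\end{abstract}

\section{Picone inequalities}

In what follows, $\Omega\subset\mathbb{R}^N$, $N\ge1$, is open, connected and nonempty, and $|z|^{p-2}z$ is understood to be $0$ at $z=0$. We begin with the form of Picone's inequality adapted to the $p$-Laplacian.

\begin{theorem}[{\cite[Theorem 1.1]{AH}}]\label{thm:AH}
If $p>1$, and $u>0$ and $v\ge0$ are differentiable in $\Omega$, then
\begin{equation}\label{eq:AH}
|\nabla u|^{p-2}\nabla u\cdot\nabla\left(\frac{v^p}{u^{p-1}}\right)\le|\nabla v|^p.
\end{equation}
\end{theorem}

In an equation with the $(p,q)$-Laplacian $\Delta_p+\Delta_q$, one test function has to serve both operators. The function $v^q/u^{q-1}$ suits $\Delta_q$ by \eqref{eq:AH}, so it remains to estimate the product of its gradient with $|\nabla u|^{p-2}\nabla u$. For $q\le p$, Brasco and Franzina \cite[Proposition 2.9 and Remark 2.10]{BF} bound this product by $\frac qp|\nabla v|^p+\frac{p-q}{p}|\nabla u|^p$. For $p\le q$, Il'yasov found a bound whose integral can be evaluated through an equation satisfied by $v$.

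\begin{theorem}[{\cite[Lemma 1]{Il}, see also \cite[Theorem 1.4]{BT}}]\label{thm:Il}
If $1<p\le q$, and $u,v>0$ are differentiable in $\Omega$, then
\begin{equation}\label{eq:picone}
|\nabla u|^{p-2}\nabla u\cdot\nabla\left(\frac{v^q}{u^{q-1}}\right)
\le
|\nabla v|^{p-2}\nabla v\cdot\nabla\left(\frac{v^{q-p+1}}{u^{q-p}}\right).
\end{equation}
\end{theorem}

Bobkov and Tanaka \cite{BT} found all $p,q>1$ for which \eqref{eq:picone} is valid, and derived nonexistence results from it in \cite[Section 3]{BT} and \cite[Section 7]{BT2}. Their answer is expressed through
\begin{align*}
g(s;p)&:=(q-1)s^p+qs^{p-1}-(p-q)s+(q+1-p),\\
I(q)&:=\{p>1:\ g(s;p)\ge0\ \text{for every}\ s\ge0\}.
\end{align*}
Only this definition enters our proof of their theorem. The next lemma, which sharpens the description in \cite[Lemma 1.6]{BT}, serves to show what the set $I(q)$ looks like.

\begin{lemma}\label{lem:I}
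Let $w>0$ solve $we^{w+1}=1$, let $\tau$ be the largest solution of $\tau=2\sqrt{w}\cosh(\tau/2)$, and put
\[
\widetilde q:=1+\frac{w}{\tau}-\frac{1}{1+e^\tau}.
\]
Then $1<\widetilde q<2$, the set $I(q)$ grows with $q$, and for each $q>1$ there is $\widetilde p\in(\max\{2,q\},q+1)$ with the following properties:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{lem:1} if $q<\widetilde q$, then $I(q)=(1,p_*]\cup[p^*,\widetilde p\,]$ for some $q<p_*<p^*<2$;
\item\label{lem:2} if $q\ge\widetilde q$, then $I(q)=(1,\widetilde p\,]$.
\end{enumerate}
\end{lemma}

\begin{remark}
The equality in \ref{lem:1} and the value $\widetilde q=1.051633991\ldots$ were observed numerically in \cite[Remark 1.7]{BT}. The formulas above give $w\approx0.278465$, $\tau\approx4.0316$ and $\widetilde q\approx1.051634$.
\end{remark}

The purpose of this note is to give a short proof of the following result.

\begin{theorem}[{\cite[Theorem 1.8]{BT}}]\label{thm:main}
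Let $p,q>1$. Inequality \eqref{eq:picone} holds for differentiable functions $u,v>0$ in $\Omega$ in each of the following situations:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{main:1} $p\in I(q)$;
\item\label{main:2} $p\le q+1$ and $\nabla u\cdot\nabla v\ge0$.
\end{enumerate}
When $p<q+1$ and $\nabla u\cdot\nabla v\ge0$, its two sides coincide throughout $\Omega$ exactly when $u\equiv kv$ with a constant $k>0$. Neither restriction on $p$ can be relaxed:
\begin{enumerate}[label={\rm(\Roman*)}]
\item\label{main:I} for $p\notin I(q)$, inequality \eqref{eq:picone} fails for some $u,v$;
\item\label{main:II} for $p>q+1$, it fails for some $u,v$ with $\nabla u\cdot\nabla v\ge0$.
\end{enumerate}
\end{theorem}

The proof in \cite{BT}, the only earlier one known to us, quotes Theorem \ref{thm:Il} for $p\le q$. For $p>q$, it distinguishes cases according to the signs of two factors and arrives at two scalar inequalities. One of them is $g\ge0$. The other is established by computing a second derivative, locating an inflection point, and discussing the convex and concave parts separately, with the further subcases $p\le2$ and $p>2$.

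We keep from \cite{BT} the passage to logarithmic gradients, the ratio $s$ of their lengths, and the use of opposite gradients in the counterexample. The new ingredient is identity \eqref{eq:key} below. It makes the second scalar inequality evident for all $p\le q+1$, and thereby replaces both the convexity analysis and the appeal to Theorem \ref{thm:Il}. In place of the sign cases, we check only the extreme values of the angle between the gradients. The same device was used for Bregman distances by Kindermann \cite[Lemma 3]{K} and by Nilsson and Giselsson \cite[Section 5]{NG}; see Remark \ref{rem:bregman} for the connection.

Section \ref{sec:proofs} contains the proof of Theorem \ref{thm:main}, followed by the independent proof of Lemma \ref{lem:I}. Neither uses any of the results quoted above.

\section{Proofs of Theorem \ref{thm:main} and Lemma \ref{lem:I}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
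Put $a=\nabla u/u$ and $b=\nabla v/v$. Since $\nabla(u^\alpha v^\beta)=u^\alpha v^\beta(\alpha a+\beta b)$, the right-hand side of \eqref{eq:picone} minus its left-hand side equals $u^{p-q}v^qR$, where
\begin{equation}\label{eq:R}
R=(q-1)|a|^p+(q+1-p)|b|^p-q|a|^{p-2}a\cdot b+(p-q)|b|^{p-2}b\cdot a.
\end{equation}

Assume \ref{main:1} or \ref{main:2}. In either case $q+1-p\ge0$, because $g(0;p)=q+1-p$. At points where $a=0$ or $b=0$, the last two terms of \eqref{eq:R} vanish, so $R\ge0$. At any other point, let $s=|a|/|b|>0$ and let $c$ be the cosine of the angle between $a$ and $b$. Then $R=|b|^ph(s,c)$ with
\[
h(s,c)=(q-1)s^p+(q+1-p)-c\left(qs^{p-1}-(p-q)s\right).
\]
As $h$ is affine in $c$, it suffices to check $c=\pm1$ under \ref{main:1}, and $c=0,1$ under \ref{main:2}. We have $h(s,-1)=g(s;p)$, which is nonnegative under \ref{main:1}, and clearly $h(s,0)>0$. For $c=1$, the relation $q(p-2)=(p-1)(q-1)-(q+1-p)$ gives
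\begin{equation}\label{eq:key}
\frac{d}{ds}\,\frac{h(s,1)}{s}=(p-1)(q-1)\,s^{p-3}(s-1)+(q+1-p)\,s^{-2}(s^{p-1}-1).
\end{equation}
The right-hand side is negative for $s<1$ and positive for $s>1$. Since $h(1,1)=0$, it follows that $h(s,1)>0$ for all $s\ne1$. This proves \eqref{eq:picone}.

Next, let $p<q+1$ and $\nabla u\cdot\nabla v\ge0$. Then $R=0$ if and only if $a=b$. Indeed, if one of these vectors is zero, this is seen from \eqref{eq:R}. Otherwise $c\in[0,1]$, and $h(s,c)=(1-c)h(s,0)+c\,h(s,1)$ vanishes exactly for $c=s=1$. As $a-b=\nabla\log(u/v)$ and $\Omega$ is connected, $R\equiv0$ is equivalent to $u\equiv kv$.

Finally, for arbitrary $p,q>1$ and $s\ge0$, the functions $u=e^{-sx_1}$ and $v=e^{x_1}$ give $R\equiv g(s;p)$. If $p\notin I(q)$, choose $s$ with $g(s;p)<0$. If $p>q+1$, choose $s=0$, so that $\nabla u\cdot\nabla v\equiv0$ and $R\equiv q+1-p<0$. In both cases \eqref{eq:picone} fails at every point of $\Omega$, which proves \ref{main:I} and \ref{main:II}.
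\end{proof}

\begin{remark}
For $p\le q$, all coefficients of $g$ are nonnegative, so Theorem \ref{thm:Il} is contained in \ref{main:1}. In the range $q\le p\le q+1$, the inequality $h(s,1)\ge0$ does not even require \eqref{eq:key}. It is the inequality between the arithmetic and geometric means of $s^p$, $s$, $1$ with the weights $\frac{q-1}{q}$, $\frac{p-q}{q}$, $\frac{q+1-p}{q}$.
\end{remark}

\begin{remark}\label{rem:bregman}
In terms of the Bregman distance $D(y,z)=|y|^p-|z|^p-p|z|^{p-2}z\cdot(y-z)$, formula \eqref{eq:R} reads $pR=qD(b,a)-(p-q)D(a,b)$. Thus \eqref{eq:picone} compares $D(a,b)$ with $D(b,a)$. The best constant in such a comparison is studied in \cite{K,NG}.
\end{remark}

We turn to the shape of $I(q)$.

\begin{proof}[Proof of Lemma \ref{lem:I}]
With $r=p-1$, we have the factorization
\[
g(s;p)=(1+s)(1+s^r)\bigl(q-1-\psi(r,s)\bigr),
\qquad
\psi(r,s):=\frac{r}{1+s^r}-\frac{1}{1+s}.
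\]
Hence $p\in I(q)$ if and only if $M(r):=\sup_{s\ge0}\psi(r,s)\le q-1$. In particular, $I(q)$ grows with $q$.

\smallskip
1) Let $r\ge1$. For $s\ge1$ we have $\psi(r,s)\le\frac{r-1}{1+s}\le\psi(r,0)$, so $M(r)$ is a maximum over $s\in[0,1]$. For such $s$, the function $\psi$ is jointly continuous and strictly increasing in $r$. Therefore $M$ is continuous and strictly increasing on $[1,+\infty)$, with $M(1)=0$. For $r>1$ we have $r-1<M(r)<r$, because $\psi(r,s)=r-1+s+o(s)$ as $s\to0$ and $\psi\le r-\frac12$ for $s\in[0,1]$. So the equation $M(r)=q-1$ has exactly one root $\widetilde r>1$, and $q-1<\widetilde r<q$. With $\widetilde p=\widetilde r+1$, we get $I(q)\cap[2,+\infty)=[2,\widetilde p\,]$ and $\max\{2,q\}<\widetilde p<q+1$.

\smallskip
2) It remains to describe the set $B=\{r\in(0,1):M(r)>q-1\}$, which is open since $\psi$ is continuous in $r$. For $r\in(0,1)$ and $s\le1$ we have $\psi(r,s)\le\frac{r-1}{1+s}<0$. For $s=e^t>1$ we have
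\[
\psi(r,e^t)=\frac{\phi(rt)-\phi(t)}{t},\qquad \phi(y):=\frac{y}{1+e^y}.
\]
Thus $B$ is the image, under the map $(y,t)\mapsto y/t$, of the set
\[
U=\{(y,t):\ 0<y<t,\ \ \phi(y)-\phi(t)>(q-1)t\}.
\]
The derivative $\phi'(y)$ has the sign of $1-(y-1)e^y$. So $\phi$ increases on $(0,y_0]$ and decreases on $[y_0,+\infty)$, where $y_0=w+1$ and $\phi(y_0)=w$. Consequently, every $(y,t)\in U$ has $t>y_0$ and is joined to $(y_0,t)$ by a segment lying in $U$. Moreover, $(y_0,t)\in U$ if and only if $t$ belongs to
\[
T=\{t>y_0:\ \eta(t)>q-1\},\qquad \eta(t):=\frac{w-\phi(t)}{t}=\frac wt-\frac{1}{1+e^t}.
\]

The derivative $\eta'(t)=\frac{1}{4\cosh^2(t/2)}-\frac{w}{t^2}$ has the sign of $t-2\sqrt w\cosh(t/2)$, a strictly concave function tending to $-\infty$. Since $\eta(y_0)=\eta'(y_0)=0$ and $\eta>0$ on $(y_0,+\infty)$, this concave function vanishes at $y_0$ and is positive somewhere to the right of $y_0$. It therefore has exactly one other zero, $\tau>y_0$, and $\eta$ increases on $[y_0,\tau]$ and decreases afterwards. Its maximum is $\eta(\tau)=\widetilde q-1$, and $0<\eta(\tau)<w/\tau<1$.

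If $q\ge\widetilde q$, then $T$, $U$ and $B$ are empty, which gives \ref{lem:2}. If $q<\widetilde q$, then $T$ is a nonempty interval. Hence $U$ is connected, and $B$ is a nonempty open interval $(p_*-1,p^*-1)$. The bounds $0<\phi(y)<y/2$ and $\phi'(y)>-ye^{-y}>-1$ show that every $r\in B$ satisfies $q-1<r/2$ and $q-1<1-r$. Therefore $q<2q-1\le p_*<p^*\le3-q<2$, which gives \ref{lem:1}.
\end{proof}

\end{document}
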